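# The logarithmic loss is universal for all convex proper losses, with a sharp dimension-free constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Painsky and Wornell proved that the regret of a smooth, convex, strictly proper *binary* loss is at most a constant times the Kullback–Leibler divergence. Their extensions to larger alphabets assume either separability or a global Hessian comparison. We prove the inequality for every convex proper loss on every finite alphabet, with no smoothness or separability assumption. The constant is the largest of the binary constants over pairs of outcomes. It is sharp for every alphabet size, and within a factor 2 of optimal for every individual loss. We extend the inequality to general outcome spaces and deduce that lower semicontinuous convex proper losses are mixable. We also prove that the quantum relative entropy is universal on density matrices.

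## 1. Setting and previous results

Let Δ be the probability simplex on m ≥ 2 outcomes, with vertices e₁,…,e_m. A *loss* is a family of functions ℓ_i : Δ → (−∞,∞]. With the convention 0·∞ = 0, put

$$L(p,q)=\sum_i p_i\ell_i(q),\qquad G(p)=L(p,p),\qquad D(p\|q)=L(p,q)-G(p).$$

The loss is *proper* if G is finite and the regret D is nonnegative. It is *convex* if every ℓ_i is convex. Logarithms are natural. Let C\* be the least C such that D(p‖q) ≤ C·KL(p‖q) whenever KL(p‖q) < ∞.

The best previous results that I know of are the following.

* **Two outcomes.** Painsky and Wornell [1, Theorem 1] proved C\* ≤ −G″(1/2)/2 for strictly proper, fair, regular, convex losses of class C³. The underlying bounds on G″ go back to Reid and Williamson [2].
* **Separable losses.** If −G(p) = Σ g(p_i), with g of class C³ and its Bregman divergence convex in the second argument, then C\* ≤ g″(1) [1, Theorem 5]. This bound can be infinite.
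* **Hessian criteria.** The general result [1, Theorem 3] assumes that the Hessian of −G is everywhere dominated by a multiple of the Hessian of negative entropy. Van Erven, Reid and Williamson [3] showed that such a comparison characterizes mixability of sufficiently smooth strictly proper losses. Reid, Williamson and Sun [4] characterized convexity of multiclass losses by a matrix differential inequality. They noted that the integration used for m = 2 requires a commutation property that generally fails for m > 2.
* **Jointly convex regrets.** An argument of Ordentlich and Polyanskiy [5], written for data-processing constants, reduces C\* to pairs of outcomes whenever D is *jointly* convex. Joint convexity is stronger than convexity of the loss [6]. Section 8 shows that this reduction is false for general convex losses.

## 2. New results

For distributions a and b define

$$w(a,b)=-\frac{d^2}{dt^2}G\big((1-t)a+tb\big)\Big|_{t=1/2},\qquad j(a,b)=G\Big(\frac{a+b}2\Big)-\frac{G(a)+G(b)}2 .$$

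Let W = max_{i≠k} w(e_i,e_k), J = max_{i≠k} j(e_i,e_k), and κ = 1/(ln 2 − 1/2) < 5.18.

**Theorem 1.** *For every convex proper loss on any finite alphabet, the derivatives defining W exist and are finite. Whenever* KL(p‖q) < ∞,

$$\boxed{\,D(p\|q)\le \frac W2\,\mathrm{KL}(p\|q).\,}\tag{1}$$

*Moreover,*

$$W/4\le C^*\le W/2\qquad\text{and}\qquad J/\ln2\le C^*\le\kappa J .$$

*For every m, each of the values W/4 and W/2 is attained by a convex, strictly proper, permutation-symmetric loss.*

For m = 2, inequality (1) is the main theorem of [1] without its regularity hypotheses. For larger m, the curvature at the midpoints of the edges controls the regret on the whole simplex, with no factor depending on m. On separable losses the constant g″(1) of [1] can be smaller than W/2, but by a factor of at most 2.

Next let 𝒫 be a convex set of probability measures on a measurable space, closed under conditioning on events of positive probability. Let ℓ(y,Q) ∈ [0,∞] be measurable in y and convex in Q ∈ 𝒫. Put L(P,Q) = ∫ℓ(y,Q) dP(y), and define G, D, w and properness as before.

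**Theorem 2.** *Suppose this loss is proper, and let W be the supremum of w(A,B) over mutually singular A, B ∈ 𝒫 (zero if there are none). Then (1) holds whenever W and* KL(P‖Q) *are finite. In particular, if G is bounded, then*

$$D(P\|Q)\le \kappa\,(\sup G)\,\mathrm{KL}(P\|Q).$$

**Corollary 3.** *Consider a convex proper loss on a finite alphabet.*

*(a) For any side information X about the outcome Y,*

$$G(p_Y)-\mathbb E\,G(p_{Y|X})\le \tfrac W2\, I(X;Y).$$

*(b) If the ℓ_i are lower semicontinuous and C = W/2 > 0, the loss is (1/C)-mixable. That is, for any forecasts q¹,…,q^N and any probability vector π, some q ∈ Δ satisfies*

$$\ell_i(q)\le -C\ln\sum_k\pi_k e^{-\ell_i(q^k)/C}\quad\text{for all } i.$$

Thus Vovk's aggregating algorithm [7] has regret at most (W/2) ln N against N experts, for every such loss and every time horizon.

The last result needs a definition that we also use in the proofs. Let K be a finite-dimensional compact convex set with relative interior K°. Derivatives are taken along its affine hull. Call f : K → ℝ *admissible* if it is continuous and convex on K, is C¹ on K°, and

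$$D_f(p\|q)=f(p)-f(q)-\nabla f(q)\cdot(p-q)$$

is convex in q ∈ K° for every p ∈ K°. Write w_f and j_f for the quantities above with G = −f.

**Theorem 4.** *There is an absolute constant c with the following property. Let f be admissible on the d×d density matrices, and let W be the supremum of w_f(a,b) over orthogonal pure states a, b. Then W < ∞, and for every state ρ and every positive definite state σ,*

$$D_f(\rho\|\sigma)\le c\,d^2\,W\;\mathrm{tr}\,\rho(\ln\rho-\ln\sigma).$$

The function tr ρ ln ρ is itself admissible, by operator concavity of the logarithm. So the quantum relative entropy is a universal member of this class. I do not claim that κ or the factor d² is optimal.

## 3. Reduction to smooth functions

Call an admissible f *smooth* if it is C^∞ on a neighbourhood of K. Let H_z and T_z be its second and third derivatives at z, and abbreviate H_z[v] = H_z[v,v]. Differentiating D_f(p‖z) twice in z gives the known convexity criterion [4, 6]

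$$H_z[v]-T_z[v,v,p-z]\ge0\qquad(p,z\in K).\tag{2}$$

It holds on the boundary by continuity. Hence the restriction of f to any compact convex subset of K is again smooth and admissible.

For z′ = λz + (1−λ)p, the derivative of λH_{z′}[v] in λ is the left side of (2) at z′. Therefore

$$\lambda H_{\lambda z+(1-\lambda)p}\preceq H_z\qquad(p,z\in K,\ 0\le\lambda\le1).\tag{3}$$

Let ω(t) be the second derivative of t ↦ f((1−t)a+tb). By (3), tω(t) is nondecreasing and (1−t)ω(t) is nonincreasing. As in [1, 2], this gives

$$\frac{\omega(1/2)}{2\max(t,1-t)}\le\omega(t)\le\frac{\omega(1/2)}{2\min(t,1-t)},\qquad|\omega'(t)|\le\frac{\omega(t)}{\min(t,1-t)}.\tag{4}$$

Consequently,

$$j_f(a,b)=\frac12\int_0^1\min(t,1-t)\,\omega(t)\,dt\ \ge\ \frac{\omega(1/2)}2\int_0^{1/2}\frac{t\,dt}{1-t}=\frac{w_f(a,b)}{2\kappa}.\tag{5}$$

**Lemma 5.** *Every admissible f is C² along every open segment in K and satisfies w_f ≤ 2κ j_f. There are smooth admissible f_n such that f_n → f uniformly on K and w_{f_n} → w_f uniformly on K×K.*

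*Proof.* Take a smooth probability density ψ with compact support in K°. For n ≥ 2 put

$$A_{n,u}z=(1-\tfrac1n)z+\tfrac1n u,\qquad f_n(z)=\int f(A_{n,u}z)\,\psi(u)\,du .$$

This is a rescaled convolution, so it is smooth near K. It is convex, and f_n → f uniformly. It is admissible because

$$D_{f_n}(p\|q)=\int D_f(A_{n,u}p\,\|\,A_{n,u}q)\,\psi(u)\,du .$$

Let a_n → a and b_n → b in K. The functions φ_n(t) = f_n((1−t)a_n+tb_n) converge uniformly to φ(t) = f((1−t)a+tb). By (5), the numbers φ_n″(1/2) are bounded. By (4), the functions φ_n″ are then uniformly bounded and equi-Lipschitz on compact subintervals of (0,1).

The Arzelà–Ascoli theorem shows that φ is C² on (0,1) and that φ_n″ → φ″ locally uniformly. Thus w_{f_n}(a_n,b_n) → w_f(a,b) for all such sequences. Since K×K is compact, this implies uniform convergence. Finally, (5) passes to the limit. ∎

## 4. The key inequality

The main new step bounds a mixed second derivative at an arbitrary point by the curvature at a midpoint.

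**Lemma 6.** *If f is smooth and admissible, then for all a, b, q ∈ K,*

$$-H_q[a-q,\,b-q]\le\tfrac12\,w_f(a,b).$$

*Proof.* Put α = a − q, β = b − q, and z_t = q + t(α+β) for 0 ≤ t ≤ 1/2. This segment joins q to (a+b)/2. In what follows, H and T are evaluated at z_t.

We have a − z_t = (1−t)α − tβ and b − z_t = (1−t)β − tα. Apply (2) with (p,v) = (a,β) and then with (p,v) = (b,α):

$$H[\beta]-(1-t)\,T[\alpha,\beta,\beta]+t\,T[\beta,\beta,\beta]\ge0,$$

$$H[\alpha]-(1-t)\,T[\alpha,\alpha,\beta]+t\,T[\alpha,\alpha,\alpha]\ge0.$$

Since T is symmetric and dz_t/dt = α+β, the sum of the two left sides is exactly the derivative of

$$\Psi(t)=t\,\big(H[\alpha]+H[\beta]\big)-H[\alpha,\beta].$$

Hence Ψ(0) ≤ Ψ(1/2). Here Ψ(0) = −H_q[α,β], while

$$\Psi(1/2)=\tfrac12H_{(a+b)/2}[\alpha-\beta]=\tfrac12w_f(a,b).\qquad∎$$

This one-sided bound suffices to control the whole Hessian.

**Lemma 7.** *Let f be smooth and admissible on Δ, and let W = max_{i≠k} w_f(e_i,e_k). If q ∈ Δ° and Σ v_i = 0, then*

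$$H_q[v]\le\frac W2\sum_i\frac{v_i^2}{q_i}.$$

*Proof.* Put M_{ik} = H_q[e_i−q, e_k−q] and x_i = v_i/q_i. The matrix M is symmetric, and Σ_k q_k M_{ik} = 0 for every i. Also v = Σ_i v_i(e_i−q). Therefore

$$H_q[v]=\sum_{i,k}q_iq_kM_{ik}x_ix_k=\frac12\sum_{i\ne k}q_iq_k(-M_{ik})(x_i-x_k)^2 .$$

By Lemma 6, −M_{ik} ≤ W/2. Since Σ q_i x_i = 0,

$$\frac12\sum_{i\neq k}q_iq_k(x_i-x_k)^2=\sum_iq_ix_i^2=\sum_i\frac{v_i^2}{q_i}.\qquad∎$$

## 5. Proof of Theorem 1

**Step 1: G is concave and continuous on Δ.** Since G is finite, ℓ_i(q) < ∞ whenever q_i > 0. For u ∈ Δ° and 0 < s < 1, convexity gives

$$L(p,(1-s)p+su)\le(1-s)G(p)+sL(p,u).$$

Letting s → 0 and using properness, we obtain

$$G(p)=\inf_{q\in\Delta^\circ}L(p,q).\tag{6}$$

So G is an infimum of finite linear functions. It is therefore concave and upper semicontinuous.

If p_n → p, we can write p_n = (1−s_n)p + s_n u_n with u_n ∈ Δ, s_n ≥ 0 and s_n → 0. Concavity gives G(p_n) ≥ (1−s_n)G(p) + s_n min_i G(e_i). Hence G is also lower semicontinuous.

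**Step 2: f = −G is admissible.** Let F be a face of Δ, possibly Δ itself. For e_i ∈ F, the function ℓ_i is finite and convex on F°, hence continuous there. For p, q ∈ F°, properness gives

$$\sum_{e_i\in F}(p_i-q_i)\ell_i(p)\le G(p)-G(q)\le\sum_{e_i\in F}(p_i-q_i)\ell_i(q).$$

Thus G restricted to F is C¹ on F°, with gradient (ℓ_i(q)). It follows that D(p‖q) is the Bregman divergence of f restricted to F, for all p ∈ F and q ∈ F°. Taking F = Δ shows that f is admissible. By Lemma 5, W is well defined and W/2 ≤ κJ.

**Step 3: the upper bound.** Let h(p) = Σ p_i ln p_i. Take f_n from Lemma 5, with corresponding constants W_n → W. By Lemma 7, (W_n/2)h − f_n is convex on Δ. So is its limit (W/2)h − f.

If KL(p‖q) < ∞, then p lies in the face F for which q ∈ F°. On this face, the Bregman divergence of (W/2)h − f equals (W/2)KL(p‖q) − D(p‖q). It is nonnegative, which proves (1).

**Step 4: the lower bounds.** Parametrize an edge by t ∈ [0,1], and let ω be the second derivative of f along it. Letting p → q along the edge gives

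$$C^*\ge t(1-t)\,\omega(t)\qquad(0<t<1).\tag{7}$$

At t = 1/2 this yields C\* ≥ W/4. For the midpoint z of an edge,

$$j(e_i,e_k)=\tfrac12D(e_i\|z)+\tfrac12D(e_k\|z)\le C^*\ln2 .$$

**Step 5: sharpness.** The logarithmic loss has W = 4 and C\* = 1. For the other extreme, let ν(s) = 1/min(s,1−s) and

$$\ell_i(q)=\int_{q_i}^1(1-s)\nu(s)\,ds+\sum_{k\ne i}\int_0^{q_k}s\,\nu(s)\,ds .$$

This loss is finite when q_i > 0. It is convex because sν(s) is nondecreasing and (1−s)ν(s) is nonincreasing. Its regret is

$$\sum_k\int_{p_k}^{q_k}(s-p_k)\nu(s)\,ds,$$

so it is strictly proper. On every edge ω = 2ν, so W = 4. Letting t → 0 in (7) gives C\* ≥ 2 = W/2. ∎

## 6. General outcome spaces and mixability

**Proof of Theorem 2.** Let r = dP/dQ. Choose nonnegative simple functions r_n ↑ r with positive integrals. Put c_n = 1/∫r_n dQ and dP_n = c_n r_n dQ, so that c_n → 1.

Let A₁,…,A_m be the measures obtained by conditioning Q on the non-null level sets of r_n. They are mutually singular and belong to 𝒫. Both P_n and Q are mixtures of the A_i, and KL(P_n‖Q) is the divergence between their mixture weights.

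The finite-alphabet loss ℓ_i(q) = L(A_i, Σ_k q_k A_k) is convex and proper. Theorem 1 therefore gives D(P_n‖Q) ≤ (W/2)KL(P_n‖Q). (If m = 1, then P_n = Q and this is trivial.) Properness and nonnegativity give G(P_n) ≤ L(P_n,P) ≤ c_n G(P). Hence

$$L(P_n,Q)-c_nG(P)\le\frac W2\Big(\ln c_n+c_n\int r_n\ln r_n\,dQ\Big).$$

The left side tends to D(P‖Q) by monotone convergence. The right side tends to (W/2)KL(P‖Q) by dominated convergence, since |r_n ln r_n| ≤ 1 + r ln₊ r. Finally, Lemma 5 and G ≥ 0 give w(A,B)/2 ≤ κ j(A,B) ≤ κ sup G. ∎

**Proof of Corollary 3.** For (a), average (1) over X with p = p_{Y|X} and q = p_Y.

For sufficiently smooth strictly proper losses, (b) follows from Lemma 7 and [3]. The following argument needs no smoothness. Let g_i be the right side of the required inequality, and let S = {i : g_i < ∞}. For a distribution p supported on S, define a joint law by

$$\Pr(Y=i,X=k)=p_i\,\pi_k\,e^{(g_i-\ell_i(q^k))/C}\qquad(i\in S).$$

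By properness and (a),

$$\sum_{i\in S}p_ig_i=\mathbb E\,\ell_Y(q^X)+C\,\mathbb E\ln\frac{\Pr(X|Y)}{\pi_X}\ \ge\ \mathbb E\,G(p_{Y|X})+C\,I(X;Y)\ \ge\ G(p).$$

Now consider the set of x ∈ ℝ^S for which some q satisfies ℓ_i(q) ≤ x_i for all i ∈ S. It is nonempty, convex and upward closed. It is closed by lower semicontinuity and compactness of Δ. If it did not contain (g_i), separation would give a distribution p on S with Σ p_i g_i < inf_{q∈Δ°} L(p,q). By (6), this contradicts the last display. ∎

## 7. The quantum theorem

On density matrices, (3) says that

$$\rho'\succeq\lambda\rho\quad\Longrightarrow\quad\lambda H_{\rho'}\preceq H_\rho\qquad(0\le\lambda\le1).\tag{8}$$

Lemma 7 controls the directions that commute with the base point. In an off-diagonal direction of a qubit with small eigenvalue y, a direct use of (8) bounds the curvature only by O(1/y). We need O(ln(1/y)).

**Lemma 8.** *Let f be smooth and admissible on the 2×2 density matrices, with W ≤ 1. Put*

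$$\rho(x,y)=\begin{pmatrix}1-y&x\\x&y\end{pmatrix},\qquad F(x,y)=f(\rho(x,y)),\qquad u(y)=F_{xx}(0,y).$$

*Then u(y) ≤ c₀ ln(1/y) for 0 < y ≤ 1/2, where c₀ is an absolute constant.*

*Proof.* Put g(y) = yF_{yy}(0,y). For y ≤ y′ we have ρ(0,y) ⪰ (y/y′)ρ(0,y′). By (8), both g(y) and yu(y) are nondecreasing. The numbers F_{yy}(0,1/2) and F_{xx}(0,1/2) are values of w_f at pairs of orthogonal pure states. Hence

$$0\le g(y)\le\tfrac12,\qquad0\le y\,u(y)\le\tfrac12\qquad(0<y\le\tfrac12).\tag{9}$$

*Comparisons off the axis.* Let 0 < δ ≤ 1/8, 0 < t ≤ 1/4 and x² ≤ δt. Then

$$\begin{aligned}\rho(x,t)&\succeq(\tfrac12-\delta)\,\rho(0,2t),\\ \rho(x,t)&\succeq(1-t-2\delta)\,\rho(0,t/2),\\ \rho(0,2t)&\succeq(1-2t-\delta)\,\rho(x,t).\end{aligned}$$

Indeed, the diagonal entries of the three differences are at least (1/2, 2δt), (2δ, t/2) and (δ, t), respectively. Their off-diagonal entries have modulus at most |x|. Using (8), (9), and 1/(1−s) ≤ 1+2s for 0 ≤ s ≤ 1/2, we obtain

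$$tF_{yy}(x,t)\le g(2t)+2\delta,\tag{10}$$

$$(1-\delta)\,u(2t)-\tfrac12\le F_{xx}(x,t)\le(1+4\delta)\,u(t/2)+2.\tag{11}$$

*One scale.* Fix n ≥ 8, and put

$$\delta=\frac1{50n},\qquad u_k=u(2^{-k}),\qquad U=\max_{1\le k\le n}u_k .$$

For 8 ≤ k ≤ n, let y = 2^{−k−1} and r = √(δy). On the interval [y,128y] ⊂ (0,1/4], define

$$E(t)=\frac{F(r,t)+F(-r,t)-2F(0,t)}{r^2}=\int_{-r}^r\frac{r-|x|}{r^2}\,F_{xx}(x,t)\,dx .$$

This is an average of F_{xx}(·,t), so (11) gives

$$E(y)\ge u_k-\delta U-\tfrac12,\qquad E(128y)\ge u_{k-7}-\delta U-\tfrac12,\qquad E(8y)\le u_{k-1}+4\delta U+2 .$$

Put γ_k = g(256y) − g(y) ≥ 0. By (10) and the monotonicity of g,

$$E''(t)\le\frac{2\,(g(2t)-g(t)+2\delta)}{t\,\delta y}\le\frac{2\gamma_k/\delta+4}{y^2}.$$

With θ = 7/127 we have 8y = (1−θ)y + θ·128y. The bound on E″ therefore gives

$$(1-\theta)E(y)+\theta E(128y)-E(8y)\le\tfrac12\cdot7\cdot120\,(2\gamma_k/\delta+4).$$

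Combining these estimates, for an absolute constant c₁,

$$u_k-u_{k-1}\le\theta\,(u_k-u_{k-7})+5\delta U+c_1(1+\gamma_k/\delta).\tag{12}$$

*Summing over scales.* Sum (12) over 8 ≤ k ≤ l, where l ≤ n. By telescoping and (9), Σ(u_k − u_{k−7}) ≤ 7U and Σγ_k ≤ 4. Also u_k ≤ 64 for k ≤ 7. Thus, for every l ≤ n,

$$u_l\le64+\Big(\frac{49}{127}+\frac1{10}\Big)U+201\,c_1n .$$

The coefficient of U is less than 1/2, so U ≤ 128 + 402c₁n. Finally, if 2^{−k−1} < y ≤ 2^{−k} with k ≥ 1, then u(y) ≤ 2u_k and ln(1/y) ≥ k ln 2. Taking n = max(k,8) completes the proof. ∎

**Proof of Theorem 4.** Lemma 5 gives W < ∞. Suppose first that f is smooth. Choose a basis in which σ = diag(s₁,…,s_d). Decompose a traceless Hermitian matrix as X = X⁰ + Σ_{i<k} X^{ik}, where X⁰ is diagonal and X^{ik} keeps only the entries (i,k) and (k,i).

Lemma 7, applied to the diagonal states, gives

$$H_\sigma[X^0]\le\frac W2\sum_i\frac{X_{ii}^2}{s_i}.$$

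Fix i < k, and put s = s_i + s_k and y = min(s_i,s_k)/s. Then σ dominates s times its normalized restriction to the coordinates i, k. Changing the phase of a basis vector makes X_{ik} real. Applying (8), and then Lemma 8 (after rescaling f) on this two-dimensional subspace, gives

$$H_\sigma[X^{ik}]\le c_0W\,|X_{ik}|^2\,\frac{\ln(1/y)}s\le c_0W\,|X_{ik}|^2\int_0^1\frac{d\tau}{(1-\tau)s_i+\tau s_k}.$$

The second inequality holds because the integral is at least s⁻¹∫₀¹ dτ/(y+τ).

The Hessian of h(σ) = tr σ ln σ is given by the standard formula

$$\nabla^2h(\sigma)[X]=\sum_{i,k}|X_{ik}|^2\int_0^1\frac{d\tau}{(1-\tau)s_i+\tau s_k}.$$

The decomposition of X has at most d² terms, and H_σ is positive semidefinite. The Cauchy–Schwarz inequality therefore gives H_σ ⪯ c d²W ∇²h(σ), with c = max(c₀, 1/2).

So c d²W h − f is convex. By Lemma 5 this remains true for every admissible f. The theorem states that the Bregman divergence of this convex function is nonnegative. ∎

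## 8. The optimal constant need not be attained on an edge

The following example shows that the reduction of [5] fails without joint convexity, so it cannot yield Theorem 1. Take m = 3, t = q₁ and s = q₂ − q₃. For small ε > 0 put

$$\mu(t)=1-\frac{1-\cos(64t-32)}{256},\qquad f(q)=2t^2-\varepsilon\mu(t)\,q_2q_3=2t^2+\frac\varepsilon4\,\mu(t)\big(s^2-(1-t)^2\big).$$

Then μ ≥ 3/4 and |μ′| ≤ 1/4. At t = 1/2 we have μ = 1, μ′ = 0 and μ″ = −16.

In the coordinates (t,s), the quadratic form (2) has tt-entry 4 + O(ε) and ts-entry O(ε), uniformly in both points. Its ss-entry is

$$\frac\varepsilon2\big(\mu+(t-p_1)\mu'\big)\ge\frac\varepsilon4 .$$

The form is thus positive definite for small ε, and taking p = z shows that f is convex. Hence ℓ_i(q) = D_f(e_i‖q) is a convex proper loss with regret D_f.

On the two edges through e₁ we have f = 2t², so the optimal constant there is max 4t(1−t) = 1. On the third edge it is O(ε). On the segment q₂ = q₃, the KL divergence is the binary divergence in t, and the second derivative of f at t = 1/2 is 4 + ε/2. As in (7), C\* ≥ 1 + ε/8, which exceeds the optimal constant of every edge.
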